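\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}
\newtheorem{Corollary}{Corollary}
\newtheorem{Remark}{Remark}
\numberwithin{equation}{section}
\def\R{{\mathbb R}}
\def\u{{\mathbf u}}
\def\A{{\mathbf A}}
\def\F{{\mathbf F}}
\def\ee{{\mathbf e}}
\def\0{{\mathbf 0}}
\def\e{\varepsilon}
\def\K{{\mathcal K}}
\def\div{\mathop{\rm div}}
\def\sgn{\mathop{\rm sgn}}

\begin{document}
\title{On the vorticity at infinity and the steady Navier--Stokes flow\\
past a plane obstacle\footnote{{\it Mathematical Subject Classification}:
76D05, 35Q30, 76D03, 30C65. {\it Key words}: stationary Navier--Stokes
equations, plane exterior domains, Leray's problem, Liouville theorem.}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study steady Navier--Stokes flows with finite Dirichlet integral outside a
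plane obstacle. We prove that the vorticity has finitely many nodal lines at
infinity, and at most as many as there are crossings of the stagnation
pressure by the pressure on the obstacle. For symmetric flows with two
crossings this gives Amick's Liouville conjecture, with no assumption of
smallness or of a decay rate. We deduce an alternative: either symmetric flows
exist at arbitrarily large Reynolds numbers, or at some finite Reynolds number
there is a flow whose wall pressure exceeds the stagnation pressure on two
separate arcs. A further connectedness property gives existence at every
Reynolds number. These existence statements are conditional, and Leray's
problem itself remains open.
\end{abstract}

\section{Introduction}

Let $\Omega_1\subset\R^2$ be a bounded simply connected domain with
$C^\infty$ boundary, and let $\Omega=\R^2\setminus\overline\Omega_1$. The flow
past the obstacle $\Omega_1$ is described by the system
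\begin{equation}\label{NS}
\begin{array}{r@{}ll}
-\Delta\u+(\u\cdot\nabla)\u+\nabla p&{}=\0&\quad\hbox{in }\Omega,\\[2pt]
\div\u&{}=0&\quad\hbox{in }\Omega,\\[2pt]
\u&{}=\0&\quad\hbox{on }\partial\Omega,
\end{array}
\end{equation}
and the condition
\begin{equation}\label{inf}
\lim_{|x|\to\infty}\u(x)=\lambda\ee_1 .
\end{equation}
The viscosity equals one, so $\lambda>0$ plays the role of the Reynolds
number. A solution of (\ref{NS}) with $\nabla\u\in L^2(\Omega)$ is called a
{\it $D$--solution}.

J.~Leray \cite{Ler} obtained $D$--solutions as limits of solutions in
expanding disks, but could not verify (\ref{inf}). D.~Gilbarg and
H.~Weinberger \cite{GW} and C.~Amick \cite{Am} began the study of their
behaviour at infinity. M.~Korobkov, K.~Pileckas and R.~Russo proved that every
$D$--solution is bounded \cite{KPR1}, that it has a uniform limit $\u_\infty$
\cite{KPR2}, and that Leray's solutions are nontrivial \cite{KPR3}.

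For small $\lambda$, problem (\ref{NS})--(\ref{inf}) was solved by R.~Finn and
D.~R.~Smith \cite{FS}. M.~Korobkov and X.~Ren \cite{KR2} showed that in this
range Leray's solutions satisfy (\ref{inf}). G.~Zhang \cite{Zh} recently
reached the same conclusion when the upper limit of the Dirichlet integrals of
the approximations is less than $8\pi\lambda^2$. Existence for large
$\lambda$ is not known.

One obstruction is that a nontrivial $D$--solution might have $\u_\infty=\0$.
Amick's conjecture says that this does not happen. G.~P.~Galdi \cite{Ga1}
showed that, for symmetric flows, the conjecture implies solvability for an
unbounded set of $\lambda$. The difficulty is that no decay rate is known when
$\u_\infty=\0$, so the energy flux at infinity cannot be estimated in the usual
way. In this paper we control that flux by topological information, which can
be read off on the obstacle.

Introduce the stream function, the vorticity, the total head pressure and
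Amick's function by
$$
\u=(\partial_2\psi,-\partial_1\psi),\quad \psi|_{\partial\Omega}=0,\qquad
\omega=\Delta\psi,\qquad \Phi=p+\tfrac12|\u|^2,\qquad \gamma=\Phi-\psi\omega .
$$
The limit $\Phi_\infty$ of $\Phi$ at infinity is the {\it stagnation pressure}
of the stream. A continuous function on $\partial\Omega$ is said to
{\it change sign at least $2m$ times} if it is alternately positive and
negative at $2m$ cyclically ordered points. Our first result requires no
symmetry.

\begin{Theorem}\label{T1}
{\sl Let $\u\not\equiv\0$ be a $D$--solution of (\ref{NS}). Then there are an
integer $n=n(\u)\ge1$, a neighbourhood $U$ of infinity, and a homeomorphism
$\zeta$ of $U$ onto a punctured disk $\{0<|\zeta|<\delta\}$, with $\zeta\to0$
exactly when $|x|\to\infty$, such that
\begin{equation}\label{normal}
\gamma-\Phi_\infty+i\omega=\zeta^{\,n}\qquad\hbox{in }U.
\end{equation}
In particular, exactly $2n$ nodal lines of $\omega$ go to infinity. Moreover,
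for every $(\alpha,\beta)\ne(0,0)$ the function
$\alpha(p-\Phi_\infty)+\beta\omega$ changes sign at least $2n$ times on
$\partial\Omega$.}
\end{Theorem}

Suppose now that $\Omega$ is symmetric with respect to the $x_1$--axis. A
solution is called {\it symmetric} if $u_1$ is even and $u_2$ is odd in $x_2$.

\begin{Theorem}\label{T2}
{\sl Let $\u\not\equiv\0$ be a symmetric $D$--solution of (\ref{NS}) with
$\u_\infty=\0$. Then $\psi$ is unbounded on the set $\{\omega=0\}$, and
$n(\u)\ge2$.}
\end{Theorem}

Together, the two theorems give the following case of Amick's conjecture.

\begin{Corollary}\label{C1}
{\sl A symmetric $D$--solution of (\ref{NS}) which tends to zero at infinity
vanishes identically, provided that $p-\Phi_\infty$ changes sign at most twice
on $\partial\Omega$.}
\end{Corollary}

The last result concerns existence. Its hypotheses involve only flows with
nonzero velocity at infinity. By a {\it flow with speed $\mu$} we mean a
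symmetric $D$--solution of (\ref{NS}) with $\u_\infty=\mu\ee_1$, $\mu>0$. For
such a flow consider two properties.

\medskip
(A) The function $p-\Phi_\infty$ changes sign at most twice on
$\partial\Omega$.

\smallskip
(B) For every $s\in(0,\mu)$ the set $\{x\in\overline\Omega:u_1(x)<s\}$ is
connected.

\medskip\noindent
Property (A) holds if the wall pressure exceeds the stagnation pressure on a
single arc, for instance around the nose of the body. It puts no restriction
on separation. Property (B) says that no pocket of slow fluid is detached from
the body.

\begin{Theorem}\label{T3}
{\sl Let $\Omega$ be symmetric. There is a constant $c=c(\Omega)>0$ such that
the following holds for every $\Lambda>0$.

{\rm (i)} If all flows with speed at most $\Lambda$ satisfy {\rm (A)}, then
there is a flow with speed $\mu\in[c\log(1+\Lambda),\Lambda]$.

{\rm (ii)} If they satisfy both {\rm (A)} and {\rm (B)}, then there is a flow
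with speed $\mu$ for every $\mu\in(0,c\log(1+\Lambda)]$.}
\end{Theorem}

\begin{Corollary}\label{C2}
{\sl For every symmetric obstacle, either problem (\ref{NS})--(\ref{inf}) is
solvable for arbitrarily large $\lambda$, or for some $\lambda>0$ it has a
symmetric $D$--solution whose pressure exceeds $\Phi_\infty$ on two separate
arcs of $\partial\Omega$. If {\rm (A)} and {\rm (B)} hold for all flows, then
the problem is solvable for every $\lambda>0$.}
\end{Corollary}

These results fall short of a solution of Leray's problem. Theorems~\ref{T1}
and~\ref{T2} are unconditional, but we have not proved (A) or (B) at all
Reynolds numbers for any obstacle, and Amick's conjecture remains open for
$n\ge2$. The gain over \cite{Ga1} is that a uniqueness hypothesis on solutions
with unknown asymptotics is replaced by a sign condition on the wall for
ordinary flows, and that with (B) every Reynolds number is reached.

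The function $\gamma$, its monotonicity along the level lines of $\omega$, and
the use of unbounded nodal lines of $\omega$ are due to Amick \cite{Am}.
Counting nodal lines by sign changes on the boundary, with the help of
quasiregular maps, is a classical method for linear elliptic equations in the
plane; see \cite{AM}. The comparison of the force with the loss of velocity in
Subsection~\ref{Ler-s} follows \cite{GKR,KR3}.

\section{Notations and preliminaries}

We write $B_r=\{|x|<r\}$, $C_r=\partial B_r$,
$H_r=\{x:|x|>r,\ x_2>0\}$ and $\nabla^\bot=(\partial_2,-\partial_1)$. The mean
value of $\u$ on $C_r$ is denoted by $\bar\u(r)$.

Every $D$--solution is smooth in $\overline\Omega$ and real analytic in
$\Omega$. A sequence of solutions with bounded Dirichlet integrals which
converges in $L^2_{\rm loc}(\overline\Omega)$ converges with all derivatives
on compact subsets of $\overline\Omega$; see \cite{Ga2}. The same is then true
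of the pressures, if they are normalized to have zero mean on
$\partial\Omega$.

The equations (\ref{NS}) imply
\begin{equation}\label{vort}
\Delta\omega-\u\cdot\nabla\omega=0,\qquad
\nabla\Phi=\omega\nabla\psi+\nabla^\bot\omega ,
\end{equation}
and therefore
\begin{equation}\label{gam}
\nabla\gamma=\nabla^\bot\omega-\psi\nabla\omega .
\end{equation}
On $\partial\Omega$ we have $\psi=0$, $\nabla\psi=\0$ and $\gamma=p$. If
$\omega\equiv0$, then $\psi$ is harmonic with zero Cauchy data, so
$\u\equiv\0$.

The force $\F=\F(\u)$ on the obstacle is defined by
\begin{equation}\label{force}
\F\cdot\ee=-\int_\Omega\bigl(\nabla\u:\nabla\A+(\u\cdot\nabla)\u\cdot\A\bigr)dx,
\qquad\ee\in\R^2 .
\end{equation}
Here $\A$ is any smooth solenoidal field with bounded support which equals
$\ee$ near $\partial\Omega$. The value does not depend on the choice of $\A$.

We shall use four known results.

\begin{Lemma}[see \cite{GW,Am,KPR1,KPR2}]\label{L1}
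{\sl For a $D$--solution of (\ref{NS}) there are constants $\u_\infty$ and
$\Phi_\infty$ such that, uniformly as $|x|\to\infty$,
$$
\u\to\u_\infty,\qquad\omega\to0,\qquad\Phi\to\Phi_\infty,\qquad
\gamma\to\Phi_\infty .
$$}
\end{Lemma}

The last convergence is Amick's; it is also recalled in the Introduction of
\cite{KPR1}.

\begin{Lemma}[see \cite{Sa,FS,KR1}]\label{L2}
{\sl If $\u$ is a $D$--solution of (\ref{NS}) with $\u_\infty\ne\0$, then
$\int_\Omega|\nabla\u|^2dx=\F\cdot\u_\infty$.}
\end{Lemma}

\begin{Lemma}[see \cite{GKR,KR3}]\label{L3}
{\sl There is an absolute constant $C_0$ with the following properties.

{\rm (i)} If $\u$ solves the Navier--Stokes system in the annulus
$r_1<|x|<r_2$ and $r_1\max\{|\bar\u(r_1)|,|\bar\u(r_2)|\}\ge1$, then
$$
|\bar\u(r_1)-\bar\u(r_2)|^2\le C_0\int_{r_1<|x|<r_2}|\nabla\u|^2dx .
$$

{\rm (ii)} If $\u$ solves the system in a disk $B$, then its value at the
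centre differs from its mean over $B$ by at most
$C_0\|\nabla\u\|_{L^2(B)}$.}
\end{Lemma}

\begin{Lemma}[see \cite{St,AIM}]\label{L4}
{\sl Let $f$ be a smooth map of a plane domain into ${\mathbb C}$ which is not
constant on any open set. Suppose that $|Df|^2\le K\det Df$ with a locally
bounded function $K$. Then $f$ is open and discrete, and $f=h\circ\chi$, where
$\chi$ is a homeomorphism onto a plane domain and $h$ is holomorphic.}
\end{Lemma}

\section{The vorticity near infinity: proof of Theorem~\ref{T1}}

Put $f=\gamma-\Phi_\infty+i\omega$. From (\ref{gam}) we obtain
$$
\det Df=|\nabla\omega|^2,\qquad |Df|^2=(2+\psi^2)|\nabla\omega|^2 .
$$
The function $\omega$ is analytic, tends to zero, and does not vanish
identically. So it is not constant on any open set, and Lemma~\ref{L4} applies
to $f$. In particular, $f$ is an open map of $\Omega$.

Fix $R_0$ with $\overline\Omega_1\subset B_{R_0}$, and write $f=h\circ\chi$ in
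$\{|x|>R_0\}$. The image of $\chi$ is doubly connected. Composing $\chi$ with
a conformal map, we may assume that this image is $\{a<|z|<b\}$, where
$0\le a<b\le\infty$, and that $|x|\to\infty$ corresponds to $|z|\to a$.

By Lemma~\ref{L1}, $h(z)\to0$ as $|z|\to a$. If $a$ were positive, the
reflection principle would give $h\equiv0$. Hence $a=0$, the singularity is
removable, and $h$ has a zero of finite order $n\ge1$ at the origin. In a
suitable local holomorphic coordinate $\zeta$ we have $h=\zeta^n$. This proves
(\ref{normal}).

It remains to count the sign changes. Let
$$
g=\alpha(\gamma-\Phi_\infty)+\beta\omega .
$$
This is the real part of a nonzero multiple of $f$. So $g$ has no local
extrema in $\Omega$, and $g\to0$ at infinity. By (\ref{normal}), the
$\zeta$--disk is divided into $n$ sectors where $g>0$, alternating with $n$
sectors where $g<0$.

Every connected component of $\{x\in\overline\Omega:g>0\}$ meets
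$\partial\Omega$, since otherwise $g$ would have a positive interior maximum.
The same is true for $\{g<0\}$. Consequently,
\begin{equation}\label{paths}
\begin{array}{l}
\hbox{the bisector of each sector extends to a path from infinity}\\
\hbox{to $\partial\Omega$ on which $g$ keeps its strict sign.}
\end{array}
\end{equation}
In particular, $g$ takes both signs on $\partial\Omega$.

Suppose that the maximal number of sign changes of $g$ on $\partial\Omega$ is
$2m<2n$. Choose $2m$ points with alternating signs. The $m$ negative ones cut
$\partial\Omega$ into $m$ arcs. By maximality, $g\ge0$ between any two points
of the same arc at which $g>0$.

Two of the $n$ positive paths in (\ref{paths}) end on the same arc. Join their
ends along this arc, remove loops, and add the point $\infty$. We obtain a
Jordan curve $S$ on the sphere with the following properties: it does not meet
$\Omega_1$, we have $g\ge0$ on $S\setminus\{\infty\}$, and near $\infty$ it
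consists of the bisectors of two different positive sectors.

Near $\infty$ there is a negative sector on each side of $S$. Thus both
components of the complement of $S$ contain points where $g<0$. The connected
set $\Omega_1$ lies in one of these components, so the other one is contained
in $\Omega$. There $g$ attains a negative interior minimum, a contradiction.

Since $\gamma=p$ on $\partial\Omega$, the proof of Theorem~\ref{T1} is
complete. \qed

\begin{Remark}\label{R1}
{\rm For a symmetric solution, $\psi$ and $\omega$ are odd in $x_2$ and vanish
on the axis. So the two half--axes account for two of the $2n$ nodal lines.
Hence $n(\u)=1$ if and only if $\omega$ has no zeros in $H_R$ for some $R$.}
\end{Remark}

\section{The Liouville problem: proof of Theorem~\ref{T2}}

\subsection{An inequality for the total dissipation}

We cut off the energy identity along level lines of the vorticity. On these
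lines the flux is controlled by Theorem~\ref{T1}. Symmetry is not needed in
this subsection.

\begin{Lemma}\label{L5}
{\sl Let $\u\not\equiv\0$ be a $D$--solution of (\ref{NS}). Then for all large
$\rho$
\begin{equation}\label{key}
\int_\Omega\omega^2dx\le4n\,\sup_{|x|>\rho}(\psi\sgn\omega)_+\,
\sup_{|x|>\rho}|\gamma-\Phi_\infty| .
\end{equation}
Consequently, $\psi\sgn\omega$ is not bounded from above.}
\end{Lemma}

\begin{proof}
Take $\rho$ so large that $\{|x|>\rho\}\subset U$. Denote the two suprema in
(\ref{key}) by $M$ and $\sigma$; we may assume $M<\infty$. Choose
$\eta\in C_0^\infty(\R^2)$ with $0\le\eta\le1$ and $\eta=1$ near
$\overline B_\rho$. Put
$$
L^*=\Delta+\u\cdot\nabla,\qquad
\omega_a=(|\omega|-a)_+\sgn\omega\quad(a>0).
$$
The function $\omega_a$ has bounded support. Since $\u\cdot\nabla\psi=0$, we
have $L^*\psi=\omega$, and so
\begin{equation}\label{split}
\int_\Omega\omega_a\omega\,dx=\int_\Omega\omega_aL^*(\eta\psi)\,dx
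+\int_\Omega\omega_aL^*\bigl((1-\eta)\psi\bigr)dx .
\end{equation}
As $a\to0$, the left side tends to $\int\omega^2dx$. The first term on the
right tends to $\int\omega L^*(\eta\psi)\,dx$. This integral is zero by
(\ref{vort}), because $\psi$ and $\nabla\psi$ vanish on $\partial\Omega$.

Let $a$ and $-a$ be regular values of $\omega$; by Sard's theorem this is true
for almost all $a$. Green's formula on the sets $\{\omega>a\}$ and
$\{\omega<-a\}$, together with (\ref{vort}), shows that the last term in
(\ref{split}) equals
\begin{equation}\label{lev}
\int_{\{\omega=a\}}(1-\eta)\psi|\nabla\omega|\,ds
-\int_{\{\omega=-a\}}(1-\eta)\psi|\nabla\omega|\,ds
\le M\int_{\{|\omega|=a,\ |x|>\rho\}}|\nabla\omega|\,ds .
\end{equation}

By (\ref{gam}), $|\partial\gamma/\partial s|=|\nabla\omega|$ along a level
line of $\omega$. By (\ref{normal}), on $\{\omega=a,\ |x|>\rho\}$ the function
$\gamma$ takes each value at most $n$ times, and all its values lie in an
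interval of length $2\sigma$. The one--dimensional area formula gives
$$
\int_{\{\omega=a,\ |x|>\rho\}}|\nabla\omega|\,ds\le2n\sigma .
$$
The same estimate holds for the level $-a$. So the right side of (\ref{lev})
is at most $4nM\sigma$, and (\ref{key}) follows.

If $\psi\sgn\omega$ were bounded from above, then letting $\rho\to\infty$ in
(\ref{key}) and using Lemma~\ref{L1} would give $\omega\equiv0$. This is
impossible for $\u\not\equiv\0$.
\end{proof}

\subsection{Symmetric solutions vanishing at infinity}

Let $\u$ be as in Theorem~\ref{T2}. We have $\psi=0$ on the axis and
$\nabla\psi\to\0$ at infinity. Integration along vertical lines shows that for
every $\e>0$
\begin{equation}\label{subl}
|\psi(x)|\le\e|x_2|\qquad\hbox{for all sufficiently large }|x| .
\end{equation}

Assume that $\psi$ is bounded on $\{\omega=0\}$. Choose $M$ such that
$|\psi|\le M$ on this set and on $C_{R_0}$. Let $G$ be a connected component
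of $\{|x|>R_0,\ \omega\ne0\}$. Since $\omega$ vanishes on the axis, $G$ lies
on one side of it, and $|x_2|$ is harmonic in $G$. Therefore the function
$$
\psi\sgn\omega-M-\e|x_2|
$$
has Laplacian $|\omega|\ge0$ in $G$. Its boundary values are nonpositive, and
by (\ref{subl}) it is nonpositive for large $|x|$. By the maximum principle it
is nonpositive in $G$.

Letting $\e\to0$, we get $\psi\sgn\omega\le M$ for $|x|>R_0$. This contradicts
Lemma~\ref{L5}. Hence $\psi$ is unbounded on $\{\omega=0\}$.

Finally, if $n(\u)=1$, then by Remark~\ref{R1} the set $\{\omega=0\}$
coincides near infinity with the axis, where $\psi=0$. This has just been
excluded, so $n(\u)\ge2$. Theorem~\ref{T2} is proved. \qed

\section{The existence theorem: proof of Theorem~\ref{T3}}

We construct a connected family of Leray solutions. Then we show that, under
(A), the condition $n=1$ defines an open and closed subset of this family.

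\subsection{Estimates for Leray's solutions}\label{Ler-s}

Let $\Omega_k=\Omega\cap B_k$, where $k$ is large. Consider the problem
\begin{equation}\label{NSk}
\begin{array}{r@{}ll}
-\Delta\u_k+(\u_k\cdot\nabla)\u_k+\nabla p_k&{}=\0&\quad\hbox{in }\Omega_k,\\[2pt]
\div\u_k&{}=0&\quad\hbox{in }\Omega_k,\\[2pt]
\u_k&{}=\0&\quad\hbox{on }\partial\Omega,\\[2pt]
\u_k&{}=\lambda_k\ee_1&\quad\hbox{on }C_k .
\end{array}
\end{equation}
We extend $\u_k$ by $\lambda_k\ee_1$ outside $B_k$ and put
$D_k=\int|\nabla\u_k|^2dx$. Let $\A$ be as in (\ref{force}), with
$\ee=\lambda_k\ee_1$. Testing (\ref{NSk}) with $\u_k-\lambda_k\ee_1+\A$ gives
\begin{equation}\label{Ek}
D_k=\lambda_k\,\F(\u_k)\cdot\ee_1 .
\end{equation}

We estimate the force with Hopf's cut--off function. Let $d$ be the distance
to $\partial\Omega$, and choose $d_0$ so that $d$ is smooth for $d\le d_0$.
Take a smooth function $\theta$ with $\theta(t)=0$ for $t\le0$ and
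$\theta(t)=1$ for $t\ge1$. For $0<\e\le1$ and a unit vector $\ee$, put
$$
\A=\nabla^\bot\Bigl(\theta\bigl(\e\log(\e d_0/d)\bigr)\,\ell\Bigr),
$$
where $\ell$ is the linear function with $\nabla^\bot\ell=\ee$. Then
$|\A|\le C\e/d$ and $\|\nabla\A\|_{L^2}\le Ce^{C/\e}$. By (\ref{force}) and
Hardy's inequality,
\begin{equation}\label{Hopf}
|\F(\u)|\le C_1e^{C_1/\e}\|\nabla\u\|_{L^2}+C_1\e\|\nabla\u\|^2_{L^2},
\end{equation}
with $C_1=C_1(\Omega)$. This holds both for $D$--solutions and for solutions
of (\ref{NSk}). From (\ref{Ek}) and (\ref{Hopf}) with small $\e$ we obtain
\begin{equation}\label{apr}
D_k\le C(\Omega,\Lambda)\qquad\hbox{whenever }0\le\lambda_k\le\Lambda .
\end{equation}

\begin{Lemma}\label{L6}
{\sl Let $\u_k$ solve (\ref{NSk}), and suppose that along a subsequence
$\lambda_k\to\lambda>0$ and $\u_k\to\u$ in $L^2_{\rm loc}(\overline\Omega)$.
Then $\u$ is a nontrivial $D$--solution, and
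$$
\hbox{either }\ \u_\infty=\0,\qquad\hbox{or }\
|\u_\infty|\ge c\log(1+\lambda),
$$
where $c=c(\Omega)\in(0,1/2]$. If the $\u_k$ are symmetric, then
$\u_\infty=\mu\ee_1$ with $0\le\mu\le\lambda$.}
\end{Lemma}

\begin{proof}
By (\ref{apr}), $\u$ is a $D$--solution and $\F(\u_k)\to\F=\F(\u)$. Put
$D=\int|\nabla\u|^2dx$. Then (\ref{Ek}) gives
\begin{equation}\label{lsc}
D\le\lim D_k=\lambda\,\F\cdot\ee_1 .
\end{equation}
Apply Lemma~\ref{L3}~(i) to $\u_k$ in the annulus $r<|x|<k$, where
$r\ge\max\{R_0,2/\lambda\}$. Letting $k\to\infty$ and then $r\to\infty$, we
find
\begin{equation}\label{loss}
|\u_\infty-\lambda\ee_1|^2\le C_0\lambda|\F| .
\end{equation}
For $\u\equiv\0$ this would read $\lambda^2\le0$. So $\u\not\equiv\0$.

Suppose that $\u_\infty\ne\0$, and write $V=|\u_\infty|$. If $V\ge\lambda/2$,
then $V\ge\frac12\log(1+\lambda)$. If $V<\lambda/2$, then (\ref{loss}) gives
$\lambda\le4C_0|\F|$. On the other hand, $D\le V|\F|$ by Lemma~\ref{L2}.
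Taking $\e=(1+2C_1V)^{-1}$ in (\ref{Hopf}), we get
$$
|\F|\le4C_1^2\,V\,e^{2C_1(1+2C_1V)} .
$$
Hence $\lambda\le C_2Ve^{C_2V}\le e^{2C_2V}-1$ with $C_2=C_2(\Omega)$. This is
the required lower bound.

In the symmetric case $\u_\infty=\mu\ee_1$. If $\mu\ne0$, then Lemma~\ref{L2}
and (\ref{lsc}) give $0<D=\mu\,\F\cdot\ee_1\le\lambda\,\F\cdot\ee_1$.
Therefore $0<\mu\le\lambda$.
\end{proof}

\subsection{A connected family of solutions}

By \cite{KR2}, there is $\lambda_0=\lambda_0(\Omega)>0$ such that every Leray
solution with $0<\lambda\le\lambda_0$ satisfies (\ref{inf}). Applied to
symmetric approximations, this gives flows of every speed in $(0,\lambda_0]$.
So Theorem~\ref{T3} holds for $\Lambda\le\lambda_0$. From now on we assume
$\Lambda>\lambda_0$.

Fix $k$. In the class of symmetric fields, (\ref{NSk}) is a fixed point
problem for a compact map which depends continuously on $\lambda_k$. Its
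solutions satisfy (\ref{apr}), and its Leray--Schauder degree at $\lambda_k=0$
is one. By the continuation theorem \cite{LS}, there is a compact connected
set $\K_k$ of pairs $(\lambda_k,\u_k)$, with $\u_k$ a symmetric solution,
whose projection on the first coordinate is $[\lambda_0,\Lambda]$.

By (\ref{apr}) and the boundary condition on $\partial\Omega$, all the sets
$\K_k$ lie in one compact subset of the metrizable space
$\R\times L^2_{\rm loc}(\overline\Omega)$. A subsequence therefore converges
in the Hausdorff metric to a compact connected set $\K$.

Lemma~\ref{L6} applies to every $(\lambda,\u)\in\K$. In particular, $\u$ is a
nontrivial symmetric $D$--solution with $\u_\infty=\mu(\u)\ee_1$ and
$0\le\mu(\u)\le\Lambda$. The set $\K$ contains a pair with $\lambda=\Lambda$.
It also contains a pair $(\lambda_0,\u^0)$ in which $\u^0$ is a Leray solution
for the speed $\lambda_0$, so that $\mu(\u^0)=\lambda_0$.

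\begin{Lemma}\label{L7}
{\sl The stagnation pressure $\Phi_\infty$ is continuous on $\K$.}
\end{Lemma}

\begin{proof}
Let $\u^j\to\u$ in $\K$, with stagnation pressures $\Phi^j_\infty$ and
$\Phi_\infty$. By (\ref{paths}), the function $\gamma^j-\Phi^j_\infty$ takes
both signs on every circle $C_\rho$ with $\rho>R_0$. Since
$\gamma^j\to\gamma$ uniformly on $C_\rho$, we have
$$
\limsup_{j\to\infty}|\Phi^j_\infty-\Phi_\infty|
\le\max_{C_\rho}|\gamma-\Phi_\infty| .
$$
The right side tends to zero as $\rho\to\infty$, by Lemma~\ref{L1}.
\end{proof}

\begin{Lemma}\label{L8}
{\sl Let $\u^j\to\u$ in $\K$ and $n(\u)=1$. Then for every sufficiently large
$R$ there is $j_R$ such that, for $j\ge j_R$, the vorticities $\omega^j$ and
$\omega$ have the same constant strict sign in $H_R$. In particular,
$n(\u^j)=1$ for large $j$.}
\end{Lemma}

\begin{proof}
By Remark~\ref{R1} we may assume that $\omega>0$ in $H_{R/2}$; the other sign
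is treated in the same way. Hopf's lemma gives $\partial_2\omega>0$ at the
points $(\pm R,0)$. So $\omega\ge c_Rx_2$ on the upper half of $C_R$, for some
$c_R>0$.

The functions $\omega^j$ vanish on the axis and converge to $\omega$ in
$C^1(C_R)$. Hence, for large $j$, we have $\omega^j\ge\frac12c_Rx_2$ on the
upper half of $C_R$. Moreover, $\omega^j\to0$ at infinity. The maximum
principle for (\ref{vort}) gives $\omega^j>0$ in $H_R$.
\end{proof}

\subsection{The case of property (A)}

Assume the hypothesis of Theorem~\ref{T3}~(i), and put
$$
\K'=\{(\lambda,\u)\in\K:\ n(\u)=1\}.
$$
By Theorem~\ref{T2}, $\mu(\u)>0$ on $\K'$. So every solution in $\K'$ is a
flow with speed at most $\Lambda$, and it satisfies (A).

The set $\K'$ is not empty. Indeed, $\u^0$ satisfies (A), so $n(\u^0)=1$ by
Theorem~\ref{T1}. By Lemma~\ref{L8}, $\K'$ is open in $\K$.

To see that $\K'$ is closed, let $\u^j\to\u$, where the $\u^j$ belong to
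$\K'$. Suppose that $n(\u)\ge2$. By Theorem~\ref{T1}, $p-\Phi_\infty$ is
alternately positive and negative at four cyclically ordered points of
$\partial\Omega$. By Lemma~\ref{L7}, the same is true of $p^j-\Phi_\infty^j$
for large $j$. This contradicts (A).

Since $\K$ is connected, $\K'=\K$. Thus $\mu>0$ on all of $\K$. For a pair
$(\Lambda,\u)\in\K$, Lemma~\ref{L6} now gives
\begin{equation}\label{end}
c\log(1+\Lambda)\le\mu(\u)\le\Lambda .
\end{equation}
This proves Theorem~\ref{T3}~(i).

\begin{Remark}
{\rm Property (A) has been used only for solutions in $\K$. It may be weakened
to the requirement that $\alpha(p-\Phi_\infty)+\beta\omega$ change sign at
most twice for some unit vector $(\alpha,\beta)$ depending on the flow. In the
proof of closedness one then passes to a subsequence along which these vectors
converge.}
\end{Remark}

\subsection{The case of properties (A) and (B)}

\begin{Lemma}\label{L9}
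{\sl Under the hypothesis of Theorem~\ref{T3}~(ii), the function $\mu$ is
continuous on $\K$.}
\end{Lemma}

\begin{proof}
Let $\u^j\to\u$ in $\K=\K'$, and write $\mu=\mu(\u)$, $\mu_j=\mu(\u^j)$.
Choose a large $R\ge\max\{1,\,2R_0,\,2/\mu\}$ such that $u_1>\frac34\mu$ for
$|x|\ge R$ and Lemma~\ref{L8} applies. Below, $j$ is large and the constants
do not depend on $j$.

{\sc Step 1}. The vorticity $\omega$ is positive in $H_R$. Indeed, $\psi$ is
bounded from below there, because $\partial_2\psi=u_1>0$. If $\omega$ were
negative in $H_R$, then by symmetry $\psi\sgn\omega$ would be bounded from
above, contrary to Lemma~\ref{L5}. By Lemma~\ref{L8}, also $\omega^j>0$ in
$H_R$.

The mean velocity of a symmetric solution satisfies
$$
\frac{d}{dr}\bar u_1(r)=\frac1\pi\int_0^\pi\omega(r,\vartheta)\sin\vartheta\,d\vartheta .
$$
Consequently,
\begin{equation}\label{mean}
\mu_j-\bar u^j_1(r)=\frac1\pi\int_{H_r}\omega^j\,\frac{x_2}{|x|^2}\,dx\ge0,
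\qquad r\ge R .
\end{equation}
We have $u_1^j>\mu/2$ on $C_R$, so (\ref{mean}) gives $\mu_j>\mu/2$.

Apply (B) to $\u^j$ with $s=\mu/2$. The connected set $\{u_1^j<\mu/2\}$
contains $\partial\Omega$ and does not meet $C_R$. Therefore
\begin{equation}\label{low}
u_1^j\ge\mu/2\quad\hbox{for }|x|\ge R,\qquad
\psi^j\ge\tfrac12\mu x_2-C\quad\hbox{in }H_R .
\end{equation}

Furthermore, $|\u^j|\le K$ for $|x|\ge R$, with some constant $K$. Indeed,
Lemma~\ref{L3}~(i) with $r_2\to\infty$ and (\ref{apr}) bound $\bar\u^j(|x|)$.
The Poincar\'e inequality then bounds the mean of $\u^j$ over the disk with
centre $x$ and radius $|x|/2$, and Lemma~\ref{L3}~(ii) bounds $\u^j(x)$.

{\sc Step 2}. Put $N=2(K+1)^2/\mu$ and $t_0=\min\{1,1/N\}$. For $0<t\le t_0$
consider the function
$$
b=\exp\bigl(-t\psi^j+Nt^2x_1\bigr).
$$
By (\ref{low}) and the positivity of $\omega^j$, in $H_R$ we have
$$
\frac{\Delta b-\u^j\cdot\nabla b}{b}
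=\bigl|Nt^2\ee_1-t\nabla\psi^j\bigr|^2-t\omega^j-Nt^2u_1^j
\le t^2\Bigl((K+1)^2-\frac{N\mu}2\Bigr)=0 .
$$
On $C_R$ the function $b$ is bounded from below by a positive constant and
$\omega^j$ is bounded from above, uniformly in $t$ and $j$. On the axis and at
infinity, $\omega^j$ vanishes. The maximum principle gives $\omega^j\le Cb$ in
$H_R$, with $C$ independent of $t$.

At a given point $x$ choose $t=t_0|x|^{-1/2}$. Using (\ref{low}), we obtain
\begin{equation}\label{gauss}
0<\omega^j(x)\le C\exp\bigl(-c'x_2|x|^{-1/2}\bigr),\qquad x\in H_R ,
\end{equation}
for some $c'>0$.

{\sc Step 3}. Split the integral in (\ref{mean}) into two parts. Where
$x_2>|x|^{2/3}$, estimate (\ref{gauss}) bounds $\omega^j$ by
$C\exp(-c'|x|^{1/6})$. Where $x_2\le|x|^{2/3}$, we use H\"older's inequality,
the bound $\|\omega^j\|_{L^2}\le C$, and
$$
\int_{H_r\cap\{x_2\le|x|^{2/3}\}}\frac{x_2^2}{|x|^4}\,dx\le\frac Cr .
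$$
It follows that
$$
|\mu_j-\bar u_1^j(r)|\le Cr^{-1/2},\qquad r\ge R .
$$
Letting first $j\to\infty$ and then $r\to\infty$, we conclude that
$\mu_j\to\mu$.
\end{proof}

{\bf Proof of Theorem~\ref{T3}~(ii).} By Lemma~\ref{L9}, the set $\mu(\K)$ is
an interval. It contains $\lambda_0$ and, by (\ref{end}), a number not smaller
than $c\log(1+\Lambda)$. The speeds in $(0,\lambda_0]$ were obtained above.
Hence every speed in $(0,c\log(1+\Lambda)]$ is attained. \qed

\medskip
Corollary~\ref{C2} follows from Theorem~\ref{T3} by letting
$\Lambda\to\infty$.

\end{document}
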